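\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{maintheorem}[definition]{Main Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{result}[definition]{Result}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Le}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp bumping of plurisubharmonic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a weighted-homogeneous plurisubharmonic polynomial on $\C^n$ without pluriharmonic terms. Bharali and Stens{\o}nes posed the problem of finding a homogeneous $H\geq\eps|P|$ such that $P-H$ is plurisubharmonic, and studied it for $n=2$ under hypotheses on the Levi-degeneracy set. We show that such an $H$ exists for every $P$ when $n\leq 3$, and that it need not exist when $n\geq 7$. For $n\geq 8$ it can fail to exist even if $P$ is strictly plurisubharmonic outside a single line. In every dimension, we construct a smooth $H\geq 0$ that makes $P-H$ strictly plurisubharmonic on the largest possible set.
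\end{abstract}

\maketitle

\section{Introduction}

Near a boundary point of finite type, a pseudoconvex domain in $\C^{n+1}$ is modelled on $\{\re w+P(z)<0\}$, where $P$ is a weighted-homogeneous plurisubharmonic polynomial on $\C^n$ without pluriharmonic terms. When $n=1$, the constructions of peak functions in \cite{BF,FS} rest on pushing this model outwards without changing its homogeneity. In more variables, the first step of any such construction is the following problem, which is the subject of the paper \cite{BS} of Bharali and Stens{\o}nes.
\begin{itemize}
\item[(*)] Find a function $H$, with the same homogeneity as $P$, such that $P-H$ is plurisubharmonic and $H\geq\eps|P|$ for some $\eps>0$.
\end{itemize}

If $P$ is harmonic along no complex curve, then (*) is solved by the work of Noell \cite{No}, Yu \cite{Yu}, and Diederich and Herbort \cite{DH}. For $n=2$, the Main Theorems of \cite{BS} allow such curves in two situations. Under \emph{Property~(A)}, the Levi-degeneracy set consists of finitely many exceptional curves through the origin and a remainder, which is separated from them and contains no complex curve. Under \emph{Property~(B)}, $P$ is harmonic along all level curves of an entire function.

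Bharali \cite{Bh} refined the analysis near the exceptional curves and applied it to domains. Simon \cite{Si1,Si2} studied foliations in the Levi-degeneracy set, and extended the structure theorems of \cite{BS} to more variables. Grundmeier, Simon and Stens{\o}nes \cite{GSS} build (*) into their definition of bumping to type in all dimensions. An appendix to their arXiv version sketches an argument for the remaining case in two variables. (Du \cite{Du} has disproved the $\bar\partial$-estimates asserted in that paper. We use nothing from \cite{GSS}.) We know of no earlier solution of (*) for all $P$ in three variables, and of no earlier counterexample in any dimension.

We solve (*) for all $P$ when $n\leq3$, and show that it is unsolvable in general when $n\geq7$. We do not decide the cases $n=4,5,6$. We also obtain the conclusion that \cite{BS} draws from Property~(A), which does not include the bound $H\geq\eps|P|$, in a form valid for all $P$ and all $n$. As in \cite{BS}, we deal with polynomials only, and leave applications to domains aside.

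\section{Statement of results}

Fix positive integers $m_1,\dots,m_n$ and an even common multiple $2k$. Put $w_j=2k/m_j$ and
\[
\lambda\cdot z=(\lambda^{w_1}z_1,\dots,\lambda^{w_n}z_n),\qquad\lambda\in\C.
\]
We call $f$ \emph{homogeneous} if $f(t\cdot z)=t^{2k}f(z)$ for all $t>0$. This is the $(m_1,\dots,m_n)$-homogeneity of \cite{BS}. We abbreviate plurisubharmonic to psh, and write $\Le f=\Le f(z;v)$ for the Levi form.

Let $P\not\equiv0$ be a homogeneous psh polynomial without pluriharmonic terms. Write
\[
P(\lambda\cdot z)=\sum_{p+q=2k,\ p,q\geq1}P_{pq}(z)\lambda^p\bar\lambda^q,\qquad
M(z)=P_{kk}(z)=\frac1{2\pi}\int_0^{2\pi}P(e^{i\theta}\cdot z)\,d\theta.
\]
On $|\lambda|=1$, the Laplacian in $\lambda$ is a non-negative trigonometric polynomial. Hence
\begin{equation}\label{E:PM}
pq\,|P_{pq}|\leq k^2M,\qquad |P|\leq CM.
\end{equation}
Also $\log M$ is psh, because $e^{2k\re g}M=M(e^g\cdot z)$ is psh for every local holomorphic function $g$. The set $E=M^{-1}\{0\}$ is the union of the origin and the orbits along which $P$ is harmonic. For $n=2$, these are the exceptional curves of \cite{BS}.

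A \emph{bumping} of $P$ is a homogeneous function $H:\C^n\to[0,\infty)$ such that $P-H$ is psh. Then $P-\delta H$ is psh for $0<\delta\leq1$. Every bumping satisfies
\begin{equation}\label{E:upper}
H\leq CM.
\end{equation}
Indeed, put $g(\theta)=(P-H)(e^{i\theta}\cdot z)$. As $r^{2k}g(\theta)$ is subharmonic, $g$ is trigonometrically convex, so $g(0)+g(\pi/2k)\geq0$. Thus $H(z)\leq P(z)+P(e^{i\pi/2k}\cdot z)$.

A non-constant holomorphic disc $\gamma$ is \emph{$P$-harmonic} if $P\circ\gamma$ is harmonic. Let $\Sigma$ be the closure of the union of $\{0\}$ and all $P$-harmonic discs. It contains $E$. Our first theorem shows that such discs are very rigid.

\begin{theorem}\label{T:rigid}
Every $P_{pq}$ is constant along every $P$-harmonic disc. If $n=2$, then exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma=E$, and this set consists of finitely many orbits.
\item[(b)] $\Sigma=\C^2$, and $P=U\circ F$ for a weighted-homogeneous holomorphic polynomial $F$ and a homogeneous subharmonic polynomial $U$ on $\C$.
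\end{enumerate}
\end{theorem}

In two variables, therefore, a single $P$-harmonic disc outside $E$ forces Property~(B).

\begin{theorem}\label{T:smooth}
For every $n$ and every $P$ there is a bumping $H\in C^\infty(\C^n\setminus\{0\})$ such that $H^{-1}\{0\}=\Sigma$ and $P-\delta H$ is strictly psh on $\C^n\setminus\Sigma$ for $0<\delta\leq1$. No bumping makes $P-H$ strictly psh near a point of $\Sigma\setminus\{0\}$.
\end{theorem}

Property~(A) excludes case (b) above. So these two theorems contain the first Main Theorem of \cite{BS}, with no separation hypothesis. We now turn to (*). By \eqref{E:upper}, the bumping in the next theorem has the largest possible size, up to a constant factor.

\begin{maintheorem}\label{MT:three}
Let $n\leq3$. Every $P$ has a continuous bumping $H$ with
\[
cM\leq H\leq CM\qquad(c,C>0),
\]
such that $P-\delta H$ is strictly psh on $\C^n\setminus\Sigma$ for $0<\delta\leq1$. In particular, $H^{-1}\{0\}=E$ and $H\geq\eps|P|$ for some $\eps>0$.
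\end{maintheorem}

\begin{maintheorem}\label{MT:seven}
For every $n\geq7$ there is a psh polynomial $P$ on $\C^n$, homogeneous in the ordinary sense and without pluriharmonic terms, such that for no $\eps>0$ does $P-\eps|P|$ have a psh minorant other than $-\infty$. Moreover:
\begin{enumerate}
\item[(a)] For $n=7$, there is a point outside $E$ at which every bumping vanishes.
\item[(b)] For $n\geq8$, $P$ is strictly psh outside a single complex line.
\end{enumerate}
\end{maintheorem}

\begin{remark}
One cannot ask for $C^\infty$-smoothness across $E$ in Main Theorem~\ref{MT:three}, and the smoothness assertions of \cite{BS} must be read with this in mind. Take $P=|z_1|^8+\frac{16}7|z_1|^2\re z_1^6$ on $\C^2$. By Liouville's theorem, a bumping depends on $z_1=re^{i\theta}$ alone. If it is smooth across $z_1=0$, it is a polynomial $r^8\sum_{|j|\leq8}a_je^{ij\theta}$ with $|a_6|\leq a_0$. Its Laplacian is at most $0$ at the six points where $z_1^6=-1$. Averaging over them gives $64a_0-56\re a_6\leq0$, so the bumping is zero.
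\end{remark}

The proof of Main Theorem~\ref{MT:three} has three steps.
\begin{itemize}
\item \emph{Step 1:} We remove the zeros of $M$, replacing $\C^3$ by a line bundle over a projective surface.
\item \emph{Step 2:} Over curves of degree zero, $P$ is locally a polynomial in one variable. These curves either form a fibration or can be contracted. In both cases we can bump near them.
\item \emph{Step 3:} We spread this bumping over the rest of the surface, using bounded functions with large Levi form.
\end{itemize}
Main Theorem~\ref{MT:seven} exploits the fact that a bumping is constant along algebraic curves on which $P$ is constant. Cycles of such curves can impose so many symmetries on a bumping that it has to vanish somewhere outside $E$.

\section{Some technical propositions}

Our first lemma is a Laurent-series version of the theorem in \cite{BS} on separately homogeneous polynomials. The averaging argument is that of \cite{Si2}. Sums over $p,q$ always run over $p+q=2k$, $p,q\geq1$.

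\begin{lemma}\label{L:lead}
Let $Q(\lambda,t)=\sum a_{pq}(t)\lambda^p\bar\lambda^q\not\equiv0$ be psh for $\lambda\in\C$, $0<|t|<r$. Assume that each $a_{pq}$ is a finite sum of products $f\bar g$, with $f,g$ meromorphic at $0$. Then there are an integer $m$ and constants $c_p$, with $c_k>0$, such that
\[
a_{pq}(t)=c_p\,t^{pm/2k}\,\bar t^{\,qm/2k}+O(|t|^{m+1}),
\]
where $c_p=0$ unless $pm/2k$ is an integer. If $Q(1,\cdot)$ is harmonic, then $m=0$.
\end{lemma}

\begin{proof}
Let $m$ be the least value of $a+b$ among the monomials $\lambda^p\bar\lambda^qt^a\bar t^b$ of $Q$. The sum of the corresponding terms is $Q_0=\lim_{s\downarrow0}s^{-m}Q(\lambda,st)$, so it is psh on $\C\times\C^*$. Put $Z=m\lambda\partial_\lambda-2kt\partial_t$. Then $Z\bar ZQ_0\geq0$, and $Z\bar Z$ multiplies each monomial of $Q_0$ by
\[
(mp-2ka)(mq-2kb)=-(mp-2ka)^2.
\]
This factor vanishes when $p=q$ and $a=b$. So $Z\bar ZQ_0$ has mean zero on every torus, and vanishes identically. Hence $a=pm/2k$ for all monomials of $Q_0$. The inequality $c_k>0$ follows as in \eqref{E:PM}. If $Q(1,\cdot)$ is harmonic, then so is $Q_0(1,\cdot)$, and its term $c_k|t|^m$ forces $m=0$.
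\end{proof}

We need the next proposition on $\C^n$, and also on $Y\times\C$, where $Y$ is a smooth affine variety and $\lambda$ acts on the second factor. In the latter case, $P$ is a psh function $\sum a_{pq}(y)\lambda^p\bar\lambda^q$ whose coefficients are finite sums of products $f\bar g$ of regular functions. We then say that $P$ is \emph{regular over $Y$}.

\begin{proposition}\label{P:rigid}
In either setting, every $P_{pq}$ is constant on the Zariski closure $V$ of a $P$-harmonic disc.
\end{proposition}

\begin{proof}
Polarise $P$, and fix a point $x$ of the disc. Harmonicity gives
\[
P(z,\bar w)-P(z,\bar x)-P(x,\bar w)+P(x,\bar x)=0
\]
for $z,w$ in the disc, and therefore for $z,w\in V$. So $P|_V$ is the real part of a regular function. As $V$ is irreducible, any two of its points lie on an irreducible algebraic curve in $V$. Let $\nu:B\setminus S\to V$ be the normalisation of such a curve, with $B$ compact and $S$ finite. Put $Q(\lambda,t)=P(\lambda\cdot\nu(t))$. By Lemma~\ref{L:lead}, the coefficients of $Q$ are bounded near $S$. Each $Q(\lambda,\cdot)$ is thus a bounded subharmonic function on $B\setminus S$, and is constant.
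\end{proof}

The next result is in essence known; compare Catlin's weights \cite{Ca}. We need polynomial bounds on all derivatives, so we give a proof. It follows Kohn's multiplier algorithm \cite{Ko} and the arguments of Diederich and Forn{\ae}ss \cite{DF1,DF2}.

\begin{proposition}\label{P:weights}
Let $P$ be real-analytic and psh near $x\in\C^n$, with no $P$-harmonic discs near $x$. Then there are a neighbourhood $W$ of $x$, constants $C,A$, and functions $\psi_K\in C^\infty(W)$, $K\geq1$, such that
\[
|\psi_K|\leq1,\qquad \Le\psi_K+CK^A\Le P\geq K|v|^2,
\]
and every $C^l$-norm of $\psi_K$ is bounded by a polynomial in $K$.
\end{proposition}

\begin{proof}
Call a family $\phi_\delta$, $0<\delta\leq1$, of smooth functions on a fixed neighbourhood of $x$ \emph{admissible} if $|\phi_\delta|\leq C\delta$ and every $C^l$-norm is bounded by a polynomial in $1/\delta$. Call $F(z,v)\geq0$ \emph{controlled} if, near $x$,
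\[
F\leq\Le\phi_\delta+C\delta^{-A}\Le P+C\delta|v|^2\qquad(0<\delta\leq1)
\]
for some admissible family and some $C,A$. The form $\Le P$ is controlled, and so are sums of controlled functions. Moreover, if $F'$ is controlled, $\phi_\delta$ is admissible, and
\begin{equation}\label{E:rule}
F\leq\Le\phi_\delta+C\delta^{-B}F'+C\delta|v|^2,
\end{equation}
then $F$ is controlled: use the estimate for $F'$ with $\delta^{B+1}$ in place of $\delta$.

Let $I$ be the ideal of real-valued real-analytic germs $g$ at $x$ for which $g^2|v|^2$ is controlled. Let $g_1,\dots,g_s$ generate $I$, and let $V$ be their common zero set. It suffices to prove that $1\in I$. For then we can take $\psi_K=\phi_\delta/C\delta$, with $\delta$ a small multiple of $1/K$.

If a germ $g$ vanishes on $V$, then $g^{2l}\leq C\sum g_i^2$ for some $l$, by the {\L}ojasiewicz inequality. Since $g^2\leq\delta+\delta^{1-l}g^{2l}$, the rule \eqref{E:rule} gives $g\in I$.

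Next, let $g\in I$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $s^2/2$ on $[-1,1]$, so that $\chi''(s)\geq1-Cs^2$. The admissible family $\phi_\delta=\delta^2\chi(g/\delta)$ satisfies
\[
\Le\phi_\delta\geq|\partial g(v)|^2-C\delta^{-2}g^2|v|^2-C\delta|v|^2.
\]
So $|\partial g(v)|^2$ is controlled. Hence the Hermitian form $\Le P+\sum|\partial g_i(v)|^2$ is controlled. Its determinant is at most a constant times its least eigenvalue, and so belongs to $I$.

Suppose that $1\notin I$. At each point of $V$ near $x$, there is then a vector $v\neq0$ with $\Le P=0$ and all $\partial g_i(v)=0$. Since $I$ is the full ideal of the germ $V$, this germ is not contained in the singular locus of its complexification. So, arbitrarily near $x$, there are open pieces of $V$ that are manifolds with tangent spaces $\bigcap\ker dg_i$.

Put $\omega=dd^cP$ and $\mathcal D=TV\cap\ker\omega$, and let $J$ be the complex structure. On a smaller piece of $V$, both $\mathcal D$ and $\mathcal D\cap J\mathcal D$ have constant rank, and the latter rank is positive. Extend two sections $X_1,X_2$ of $\mathcal D$ smoothly off $V$. The non-negative functions $\omega(X_i,JX_i)$ vanish on $V$, hence to second order. By Cauchy--Schwarz, so does $\omega(X_1,X_2)$. For any vector field $X_3$, the identity $d\omega(X_1,X_2,X_3)=0$ therefore reduces on $V$ to $\omega([X_1,X_2],X_3)=0$. Thus $\mathcal D$ is integrable.

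A small piece of a leaf is a real-analytic CR manifold of positive CR dimension, on which $d^cP$ is exact. By Bishop's construction \cite[Ch.~VI]{BER}, arbitrarily small non-constant holomorphic discs, $C^1$ up to the boundary, are attached to it. By Stokes' theorem, $\omega$ has integral zero over such a disc. The disc is therefore $P$-harmonic, a contradiction.
\end{proof}

Part (b) of the next lemma is a form of the known local bumping of finite-type hypersurfaces; compare \cite{DF2,Ch}.

\begin{lemma}\label{L:bump}
Keep the notation of Proposition~\ref{P:weights}.
\begin{enumerate}
\item[(a)] For real $\chi\in C_c^\infty(W)$, the function $G=\chi^2(3-e^{\psi_K})$ satisfies $\chi^2/4\leq G\leq3\chi^2$ and
\[
\Le G\leq\bigl(C\|\chi\|_{C^2}^2\mathbf 1_{\operatorname{supp}\chi}-\tfrac13K\chi^2\bigr)|v|^2+CK^A\chi^2\Le P.
\]
\item[(b)] For each open ball $B\Subset W$ there is a smooth $h\geq0$ with $\{h>0\}=B$ and $\Le h\leq\Le P$. This inequality is strict on $B$ for $v\neq0$.
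\end{enumerate}
\end{lemma}

\begin{proof}
With $\psi=\psi_K$, we have
\[
\Le G=(3-e^\psi)\Le(\chi^2)-4\chi e^\psi\re\bigl(\partial\chi(v)\overline{\partial\psi(v)}\bigr)-\chi^2e^\psi\bigl(\Le\psi+|\partial\psi(v)|^2\bigr).
\]
The middle term is at most $e^\psi(4|\partial\chi(v)|^2+\chi^2|\partial\psi(v)|^2)$. This gives (a).

For (b), let $B_j$ be concentric with $B$, with $j/(j+1)$ times its radius. Choose $0\leq\chi_j\leq1$, equal to $1$ on $B_j$ and supported in $B_{j+1}$, with $\|\chi_j\|_{C^l}\leq C_lj^{2l}$. Form $G_j$ as in (a), with $K=K_0j^8$. The series $h=\sum_{j\geq1}2^{-j}G_j$ converges in $C^\infty$, and $\{h>0\}=B$. The error term from the $j$-th summand is at most $C_12^{-j}j^8|v|^2$, and it is supported in $B_{j+1}$. There the next summand contributes $-2^{-j-1}K_0(j+1)^8|v|^2/3$. So if $K_0>6C_1$, then $\Le h\leq C'\Le P$, strictly on $B$. Divide $h$ by $C'$.
\end{proof}

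\section{The proofs of Theorems \ref{T:rigid} and \ref{T:smooth}}

\begin{proof}[{\bf The proof of Theorem~\ref{T:rigid}}]
The first assertion follows from Proposition~\ref{P:rigid}. Let $n=2$. Apply Lemma~\ref{L:lead} to $P(\lambda\cdot\gamma(t))$, where $\gamma$ is a disc transverse to a given orbit. It shows that $M(\gamma(t))>0$ for small $t\neq0$. The space of non-zero orbits is compact, so $E$ contains only finitely many.

Suppose that $\Sigma\neq E$, and take a $P$-harmonic disc $\gamma$ not contained in $E$. Since $M$ is a positive constant on $\gamma$, this disc does not lie in an orbit. So $(\lambda,t)\mapsto\lambda\cdot\gamma(t)$ is biholomorphic near some point. Let $g$ be the $\lambda$-component of its local inverse. Then $P_{pq}=c_pg^p\bar g^q$ for constants $c_p$. By polarisation, $g^p$ is a weighted-homogeneous polynomial whenever $c_p\neq0$.

Let $e$ be the greatest common divisor of these $p$. Then $F=g^e$ is rational and has a power that is a polynomial, so $F$ is a polynomial. As $c_q=\bar c_p$, we get $P=U\circ F$ with the polynomial $U(\xi)=\sum c_p\xi^{p/e}\bar\xi^{q/e}$. It is subharmonic because $P$ is psh and $F$ is onto. The level curves of $F$ show that $\Sigma=\C^2$.
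\end{proof}

\begin{proof}[{\bf The proof of Theorem~\ref{T:smooth}}]
Cover $\C^n\setminus\Sigma$ by countably many balls $B_i\Subset\C^n\setminus\Sigma$, with functions $h_i$ as in Lemma~\ref{L:bump}(b). Put
\begin{equation}\label{E:avg}
H_i(z)=\int_0^\infty t^{-2k}h_i(t\cdot z)\,\frac{dt}t.
\end{equation}
This function is homogeneous, smooth off $0$, positive on $B_i$, and zero on $\Sigma$. The set $\{t:t\cdot z\in\overline{B_i}\}$ has $dt/t$-measure at most some $T_i$ that is independent of $z$. Since $P$ is homogeneous, $\Le H_i\leq T_i\Le P$, strictly on $B_i$. Take $H=\sum\eps_iH_i$, where the $\eps_i>0$ are so small that $\sum\eps_iT_i\leq1$ and the series converges in $C^\infty(\C^n\setminus\{0\})$. Then $P-H$ is psh off $0$ and strictly psh off $\Sigma$. It is continuous, so it is psh at $0$ too. Finally, $P-\delta H=(1-\delta)P+\delta(P-H)$.

By Proposition~\ref{P:rigid}, each point of a $P$-harmonic disc lies on an algebraic curve on which $P$ is constant. For any bumping $H$, the function $P-H$ is subharmonic and bounded above on this curve, hence constant. This proves the last assertion.
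\end{proof}

For $n=1$, we recover a lemma of Forn{\ae}ss and Sibony \cite{FS}. Every homogeneous subharmonic polynomial $U\not\equiv0$ without harmonic terms has a bumping $h_U$ that is smooth and positive on $\C^*$. By averaging, we make $h_U$ invariant under all rotations that preserve $U$.

\section{The proof of Main Theorem \ref{MT:three}}

For an irreducible variety $X$, let $\mathcal H(X)$ be the span of the products $f\bar g$ of rational functions.

\begin{definition}
A \emph{model} consists of a smooth connected projective curve or surface $X$, a line bundle $L\to X$, and a continuous psh function $P$ on $L$, with two properties.
\begin{enumerate}
\item[(i)] For a non-zero rational section $e$ of $L$, we have $P(\lambda e)=\sum a_{pq}\lambda^p\bar\lambda^q$ with $a_{pq}\in\mathcal H(X)$.
\item[(ii)] The circular mean $M$ of $P$ is positive off the zero section.
\end{enumerate}
A compact set $\KK\subset X$ is \emph{good} if, over a neighbourhood of $\KK$, there is a continuous homogeneous function $H$, positive off the zero section, such that $CP-H$ is psh for some $C>0$.
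\end{definition}

Since $\log M$ is psh, $N=L^{-1}$ is nef. We call an irreducible curve $\Gamma\subset X$ \emph{null} if $N\cdot\Gamma=0$.

The pull-back of a model by a surjective morphism is a model. So is its pull-back to the normalisation of a curve $\Gamma\subset X$. To see this, take rational functions $x,y$ that are coordinates at a general point of $\Gamma$, with $\Gamma=\{y=0\}$ there. Take $e$ to be a frame at that point. Then $a_{pq}$ has a Laurent expansion in $y,\bar y$ with coefficients in $\mathcal H(\Gamma)$. Average over $|y|=r$ and let $r\to0$. By continuity, $a_{pq}|_\Gamma$ is the coefficient of $y^0\bar y^0$.

\subsection*{Reduction to a model}

\begin{lemma}\label{L:model}
Let $n=3$ and $w_1=w_2=w_3=1$. There are a surface model $(X,L,P_L)$, a surjective morphism $\pi:X\to\PP^2$, and a non-zero morphism $\iota:\pi^*\OO(-1)\to L$, such that $P_L\circ\iota$ is the pull-back of $P$.
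\end{lemma}

\begin{proof}
Let $X_1\to\PP^2$ be a composition of point blow-ups. For local frames $e$ of the pull-back of $\OO(-1)$, the functions $\log M(e)$ are potentials of a closed positive current. Its Lelong numbers are the vanishing orders of the real-analytic functions $M(e)$, so they are integers. By Siu's theorem \cite{Siu}, the current equals $[D]+T$. Here $D$ is an effective integral divisor, and $T\geq0$ has integer Lelong numbers that vanish outside a finite set.

The class $\{T\}$ is integral. It is nef because $T$ has no divisorial part. Blowing up a point with Lelong number $\nu\geq1$ lowers the non-negative integer $\{T\}^2$ by $\nu^2$. So we can choose $X_1$ such that all Lelong numbers of $T$ vanish. If $y_D$ is a local equation of $D$, then $\mu=M(e)/|y_D|$ is the exponential of a potential of $T$, and is locally bounded.

Adjoin $2k$-th roots of finitely many local equations of $D$, and resolve singularities. This gives a generically finite $X\to X_1$ on which $D$ pulls back to $2kD'$. Let $L=\pi^*\OO(-1)\otimes\OO(D')$, and let $\iota$ be multiplication by the canonical section. This defines $P_L$ off $D'$. In suitable frames $e_L$, its mean is the pull-back of $\mu$. By \eqref{E:PM}, $P_L$ is locally bounded, so it extends to a psh function on $L$.

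We check continuity. Fix $\lambda$ and an algebraic frame $e_L$, and put $f=P_L(\lambda e_L)$. This function is psh, and is semi-algebraic off $D'$. Let $x\in D'$, and let $\gamma$ be a holomorphic disc centred at $x$ and not contained in $D'$. By Lemma~\ref{L:lead} and boundedness, $f(\gamma(t))$ has a limit as $t\to0$. By subharmonicity, the limit is $f(x)$. Every real-analytic arc complexifies to a disc. So the curve selection lemma shows that $f(x')\to f(x)$ as $x'\to x$ outside $D'$. This holds for all $x\in D'$, so $f$ is continuous. Hence the coefficients of $P_L$ are continuous.

It follows that $\mu$ is continuous and semi-algebraic. At a zero $x$ of $\mu$, the {\L}ojasiewicz inequality would give $\mu(x')\leq C|x'-x|^\alpha$ with $\alpha>0$. Then $T$ would have a positive Lelong number. So $\mu>0$.
\end{proof}

\subsection*{Good sets}
Every point $x$ of a model is good. Indeed, take a local frame $e$, put $U(\lambda)=P(\lambda e(x))$, and let $H(\lambda e)=P(\lambda e)-(U-h_U)(\lambda)$. Over $x$ this equals $h_U$.

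\begin{lemma}\label{L:flat}
If $L$ is numerically trivial, then there is a polynomial $U$ such that $L$ has local holomorphic frames $e$ with $P(\lambda e)=U(\lambda)$ near every point. In particular, $X$ is good.
\end{lemma}

\begin{proof}
The positive current $dd^c\log M$ on $X$ has mass zero, so there are local frames with $M(e)=1$. The psh functions $P(e^{i\theta}e)$ have mean $1$ over $\theta$, so each is pluriharmonic. Hence the coefficients $a_{pq}$ are pluriharmonic. The functions $|a_{pq}|^2$ are globally defined and psh, so they are constant. It follows that each $a_{pq}$ is locally constant. Rotating the frames gives a common $U$. Then $H(\lambda e)=h_U(\lambda)$ is well defined.
\end{proof}

\begin{lemma}\label{L:null}
Let $X_0\subset X$ be an affine open set over which $L$ is trivial and $P$ is regular. Suppose a point of $X_0$ lies under a $P$-harmonic or $M$-harmonic disc that misses the zero section. Then it lies on a null curve, on whose normalisation $L$ is torsion.
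\end{lemma}

\begin{proof}
Apply Proposition~\ref{P:rigid} to $P$ or to $M$. Over the point there passes an irreducible algebraic curve in $L$ on which $M$ is a positive constant. It is not a fibre. Let $B$ be its compactified normalisation. The pull-back of $L$ to $B$ has a section of constant length off a finite set, so it is trivial. Taking norms from $B$ to the image curve proves the lemma.
\end{proof}

The approximation in the next proof is the B-regularity argument of Sibony \cite{Sib}.

\begin{lemma}\label{L:spread}
Let $\KK\subset\KK'$ be compact, with $\KK$ good. Suppose that $\KK'\setminus\KK\subset Y$, where $Y$ is a smooth closed subvariety of an affine open set $X_0$ over which $L$ is trivial. (The case $Y=X_0$ is allowed.) Assume that $P|_Y$ is regular over $Y$, and has no $P$-harmonic discs off the zero section. Then $\KK'$ is good.
\end{lemma}

\begin{proof}
Let $H_1$ show that $\KK$ is good, over a neighbourhood $W$. Choose open sets $\KK\subset W_1\Subset W_2\Subset W$. The set $\KK''=\KK'\setminus W_1$ is compact in $Y$. Choose a smooth positive homogeneous function $g$ on $Y\times\C^*$ with
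\begin{equation}\label{E:cross}
g>H_1\ \text{over }\KK'\cap\partial W_1,\qquad g<H_1\ \text{over }\KK'\cap\partial W_2.
\end{equation}
Take finitely many cut-offs $\chi_i$ on $Y\times\C^*$ as in Lemma~\ref{L:bump}(a), such that every ray over $\KK''$ meets some set $\{\chi_i\neq0\}$. Add the corresponding functions $G$, and average over dilations as in \eqref{E:avg}. We obtain homogeneous functions $G_K$ with $0\leq G_K\leq CM$ and
\[
\Le G_K\leq(C-cK)|v|^2+C_K\Le P\quad\text{on }\{M=1\}
\]
over a neighbourhood of $\KK''$ in $Y$. Here $C$ and $c>0$ do not depend on $K$. Fix $\eta>0$ so small that every $g+\eta G_K$ satisfies \eqref{E:cross}. Then fix $K$ so large that $C'P-g-\eta G_K$ is psh there for some $C'$.

By \cite{DG}, a neighbourhood of $Y$ in $X_0$ retracts holomorphically onto $Y$. Lift the retraction to a map $r$ on $L$ by means of the trivialisation, and put
\[
H_2=C'P-(C'P-g-\eta G_K)\circ r.
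\]
Then $C'P-H_2$ is psh, and $H_2=g+\eta G_K$ over $Y$. By continuity, $H_2$ is positive near $\KK''$, and the inequalities \eqref{E:cross} persist nearby. Over a small neighbourhood of $\KK'$, define $H$ to be $H_1$ over $W_1$, $\min(H_1,H_2)$ over $W_2\setminus W_1$, and $H_2$ elsewhere. For large $C$, the function $CP-H$ is locally a maximum of psh functions.
\end{proof}

\begin{lemma}\label{L:curve}
Every model over a curve is good.
\end{lemma}

\begin{proof}
If $\deg N=0$, use Lemma~\ref{L:flat}. Otherwise choose $X_0$ as in Lemma~\ref{L:null}. That lemma excludes $P$-harmonic discs over $X_0$ off the zero section. The finite set $X\setminus X_0$ is good, so Lemma~\ref{L:spread} applies.
\end{proof}

For surfaces we use the following theorem.

\begin{result}[Totaro {\cite[Theorem~2.1]{To}}]\label{R:totaro}
Let $D_1,D_2,D_3$ be pairwise disjoint, connected, non-zero effective divisors on a smooth complex projective variety, with proportional rational cohomology classes. Then they are rational multiples of fibres of a morphism, with connected fibres, onto a smooth curve.
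\end{result}

\begin{proposition}\label{P:surface}
Every surface model becomes good after pull-back to a suitable smooth projective surface that maps onto $X$.
\end{proposition}

\begin{proof}
\emph{Case 1: $N^2>0$.} By the Hodge index theorem, there are finitely many null curves, and their intersection matrix is negative definite. Choose $X_0$ as in Lemma~\ref{L:null}, disjoint from them. After blowing up points outside $X_0$, we may assume that $\Gamma=X\setminus X_0$ has simple normal crossings. Let $\Gamma_0\subset\Gamma$ be the union of all null curves.

We first show that $\Gamma_0$ is good, by Richberg's gluing method \cite{Ri}. We may treat one connected component at a time. Apply Lemma~\ref{L:flat} to each irreducible component, and match the frames at the nodes. We obtain one polynomial $U$, a finite cover of $\Gamma_0$ by open sets $W_\alpha\subset X$, and holomorphic frames $e_\alpha$ near $\overline{W_\alpha}$, such that $P(\lambda e_\alpha)=U(\lambda)$ over $\Gamma_0$. The psh functions
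\[
u_\alpha(\lambda e_\alpha)=(U-h_U)(\lambda)
\]
agree over $\Gamma_0$, by the invariance of $h_U$. Hence $|u_\alpha-u_\beta|\leq C\rho M$ on overlaps, where $\rho$ is the distance to $\Gamma_0$.

By negative definiteness, there is an effective divisor $A$ with support $\Gamma_0$ that meets every component of $\Gamma_0$ negatively. So $\OO(-A)$ has a metric of positive curvature near $\Gamma_0$; see \cite{Gr}. For the canonical section $s_A$, the function $\psi=\log|s_A|$ is then strictly psh near $\Gamma_0$. Fix $\eps>0$ such that $e^{\eps\psi}\geq\rho^{1/2}$ near $\Gamma_0$.

Choose sets $W'_\alpha\Subset W_\alpha$ that still cover $\Gamma_0$. Choose smooth functions $\theta_\alpha$, equal to $0$ on $W'_\alpha$ and to a constant $-\eta<0$ near $\partial W_\alpha$. We take them so small in $C^2$ that $\eps\psi+\theta_\alpha$ is psh. Over a point $x$ near $\Gamma_0$, put
\[
u=\max_{\alpha:\,x\in W_\alpha}\bigl(u_\alpha+Me^{\eps\psi+\theta_\alpha}\bigr).
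\]
Each term is psh, because $\log M$ is. For small $\rho>0$ we have $(1-e^{-\eta})\rho^{1/2}>C\rho$, so the $\alpha$-th term is not maximal near $\partial W_\alpha$. Thus $u$ is psh off $\Gamma_0$. It is continuous, so it is psh across $\Gamma_0$. Over $\Gamma_0$ we have $P-u=h_U$. So $\Gamma_0$ is good.

From each remaining component of $\Gamma$, remove finitely many points to obtain an affine curve $Y$ as in Lemma~\ref{L:spread}. The absence of $P$-harmonic discs follows from Lemma~\ref{L:null}, applied to the model on that component. The union of $\Gamma_0$ and the removed points is good. Applying Lemma~\ref{L:spread} to one component at a time shows that $\Gamma$ is good. One more application, with $Y=X_0$, shows that $X$ is good.

\smallskip
\emph{Case 2: $N^2=0$.} By Lemma~\ref{L:flat}, we may assume that $N$ is not numerically trivial. The current $T=dd^c\log M$ on $X$ is non-zero and has continuous potentials. So it does not charge curves, and $\int T^2=0$. Hence, on some open subset of a set $X_0$ as in Lemma~\ref{L:null}, $T$ is a real-analytic form of rank one. Its kernel defines a foliation by complex curves. Over each leaf, $L$ has local sections with $M=1$. By Lemma~\ref{L:null}, there are uncountably many null curves on which $L$ is torsion.

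Only countably many curves have negative self-intersection. By the Hodge index theorem, the other null curves are numerically proportional to $N$, and so are pairwise disjoint. By Result~\ref{R:totaro}, they are the supports of fibres of a morphism $\varphi:X\to B$.

Some power $L^m$ is trivial on infinitely many fibres. By semicontinuity, $\varphi_*L^m\neq0$. So $L^m$ has a rational section $s$ without zeros or poles outside finitely many fibres. Pass to a cover on which $s=\sigma^m$, and take the Stein factorisation. After a base change to a horizontal curve and a resolution, we may also assume that $\varphi$ has connected fibres and a section $j$.

On a general fibre, $P(\lambda\sigma)$ is subharmonic, hence constant. Therefore
\[
\lambda\sigma(x)\longmapsto\lambda\sigma(j(\varphi(x)))
\]
is an isomorphism $L\to\varphi^*j^*L$ outside finitely many fibres, and it preserves $P$ and $M$. By Riemann's extension theorem, it extends to an isomorphism over $X$. The model $j^*L$ is good by Lemma~\ref{L:curve}, so $X$ is good.
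\end{proof}

\begin{proof}[{\bf Completion of the proof of Main Theorem~\ref{MT:three}}]
By adding dummy variables, we may assume that $n=3$. Suppose first that all $w_j=1$. Lemma~\ref{L:model} and Proposition~\ref{P:surface} give a good model. By compactness, it carries a continuous homogeneous psh function $u$ with $cM\leq P-u\leq CM$.

Pull $u$ back by $\iota$. Off the zero section, $\pi^*\OO(-1)$ maps properly and generically finitely onto $\C^3\setminus\{0\}$. Being psh, $u\circ\iota$ is constant on the connected components of the fibres. It therefore descends to a continuous function on the finite cover given by the Stein factorisation. Its average over the sheets is a continuous homogeneous psh function $u_1$ on $\C^3$ with $cM\leq P-u_1\leq CM$.

For general weights, apply this to $P(z_1^{w_1},z_2^{w_2},z_3^{w_3})$, and average over the fibres of the power map.

Finally, let $H$ be the mean of $P-u_1$ and the bumping from Theorem~\ref{T:smooth}. This gives strict plurisubharmonicity off $\Sigma$. The upper bound for $H$ is \eqref{E:upper}.
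\end{proof}

\section{The proof of Main Theorem \ref{MT:seven}}

\subsection*{A polynomial with hidden symmetries}
On $\C^5$ use coordinates $x=(\lambda,t)$, where $t=(u,v)\in\C^2\times\C^2$. Put
\begin{gather*}
a=|v|^2,\qquad b=|u|^2+|v_1|^4+|v_2|^4-1,\\
P_0=|\lambda|^2(\im\lambda)^2(15+a)+|\lambda|^4b.
\end{gather*}
Only $\lambda^3\bar\lambda$, $\lambda^2\bar\lambda^2$ and $\lambda\bar\lambda^3$ occur in $P_0$.

We check that $P_0$ is psh. For $\lambda\neq0$, use the coordinates $\lambda$, $U=\lambda^2u$, $V=\lambda v$, and write $y=\im\lambda$. Then
\[
P_0=15|\lambda|^2y^2-|\lambda|^4+|U|^2+\sum_{j=1}^2\bigl(y^2|V_j|^2+|V_j|^4\bigr).
\]
We have $\partial_\lambda\partial_{\bar\lambda}(|\lambda|^2y^2)\geq|\lambda|^2/2$. So on a vector with $\lambda$-component $\xi$ and $V$-component $\eta$,
\[
\Le P_0\geq\bigl(\tfrac{15}2-4\bigr)|\lambda\xi|^2+\sum_{j=1}^2\bigl(4|V_j\eta_j|^2-2|\lambda\xi||V_j\eta_j|\bigr)\geq3|\lambda\xi|^2.
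\]

Let $\mathcal T$ be the vector space of maps
\[
(\lambda,u,v)\longmapsto(c\lambda,\ Au+f(v),\ Bv+v^0),
\]
where $A,B$ are matrices and $f$ is a polynomial map of degree at most $2$. Such a map is invertible if $c\det A\det B\neq0$. Fix a finite set $\mathcal G$ that generates a dense subgroup of $\mathrm U(2)$, and put
\begin{gather*}
\Pi(\lambda,u,v)=(\lambda,(u_1,\sqrt2v_1v_2),v),\qquad\kappa=(16/15)^{1/4},\\
t^0=((1,0),(0,0)),\qquad t^1=((0,0),(1,0)).
\end{gather*}
List the following pairs of maps in $\mathcal T$ as $(\alpha_j,\beta_j)$, $0\leq j\leq r$, starting with $\alpha_0=\beta_0=\mathrm{id}$:
\begin{enumerate}
\item[(i)] the identity and $x\mapsto(\lambda,gu,v)$, for $g\in\mathcal G$;
\item[(ii)] $\Pi$ and $x\mapsto\Pi(\lambda,u,gv)$, for $g\in\mathcal G$;
\item[(iii)] $x\mapsto(\lambda,t^1)$ and $x\mapsto(\kappa\lambda,t^0)$.
\end{enumerate}
In each case $P_0\circ\alpha_j=P_0\circ\beta_j$. For (ii), note that $b\circ\Pi=|u_1|^2+|v|^4-1$. For (iii), both sides equal $16|\lambda|^2y^2$.

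\begin{lemma}\label{L:sym}
Let $w$ be a finite psh function on $\C^5$ with $w(s\lambda,t)=s^4w(\lambda,t)$ for $s>0$. If $w\circ\alpha_j=w\circ\beta_j$ for all $j$, then $w(1,t^0)\geq0$.
\end{lemma}

\begin{proof}
An upper semicontinuous function that is invariant under a dense subgroup of $\mathrm U(2)$ is invariant under $\mathrm U(2)$. So $w$ is invariant under rotations of $u$, and $w\circ\Pi$ is invariant under rotations of $v$.

Suppose that $t$ satisfies
\[
\rho^2:=b+1-a^2=|u|^2-2|v_1v_2|^2\geq0.
\]
Rotate $u$ to $(\rho,\sqrt2v_1v_2)$, which puts the point in the image of $\Pi$. Then use the invariance of $w\circ\Pi$ to rotate $v$ to $(\sqrt a,0)$. This gives
\[
w(1,t)=W(a,b):=w\bigl(1,(\rho,0),(\sqrt a,0)\bigr).
\]
The function $W$ is upper semicontinuous on $\{a\geq0,\ b+1\geq a^2\}$.

At the point $(1,(\rho,0),(\sqrt a,0))$, apply the sub-mean value inequality in $v_2$ on the circle $|v_2|^2=s$. It gives
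\[
W(a,b)\leq W(a+s,b+s^2)
\]
whenever both sides are defined. Take $l$ steps with $s=1/l$, starting from $(0,0)$. We get $W(0,0)\leq W(1,1/l)$. Letting $l\to\infty$ gives $W(0,0)\leq W(1,0)$. Hence, by (iii),
\[
w(1,t^0)\leq w(1,t^1)=w(\kappa,t^0)=\kappa^4w(1,t^0).
\]
Since $\kappa>1$, the lemma follows.
\end{proof}

\subsection*{Enforcing the symmetries}
We add two variables $\sigma,\tau$. Write $\zeta=(t,\sigma,\tau)\in\C^6$, and put
\[
F=\tau(\tau-1)\prod_{j=0}^r(\sigma-j).
\]
In the $(\sigma,\tau)$-plane, the zero set of $F$ is a ladder with two rails and $r+1$ rungs.

Let $l=4(r+3)+2$. Choose holomorphic polynomials $e_j(\sigma)$ with $e_j=\delta_{ij}+O(|\sigma-i|^l)$ for $0\leq i,j\leq r$. Choose a real polynomial $\theta(\tau,\bar\tau)$ that is $O(|\tau|^l)$ at $0$ and $1+O(|\tau-1|^l)$ at $1$. Define
\[
\Phi_\sigma=\sum_je_j(\sigma)\alpha_j,\qquad\Psi_\sigma=\sum_je_j(\sigma)\beta_j,\qquad
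R=(1-\theta)\,P_0\circ\Phi_\sigma+\theta\,P_0\circ\Psi_\sigma.
\]

\begin{lemma}\label{L:ladder}
For suitable $A>0$ and $D\in\mathbb N$, the polynomial
\[
P_1=R+A|\lambda|^4|F|^2(1+|\zeta|^2)^D
\]
is psh on $\C\times\C^6$.
\end{lemma}

\begin{proof}
It suffices to work where $\lambda F\neq0$. Write $\|\cdot\|^2=|d\lambda/\lambda|^2+|d\zeta|^2$.

Along each of the $r+3$ hyperplanes $\{F_i=0\}$ that make up $\{F=0\}$, the polynomial $R$ agrees to order $l$ with a psh polynomial. On the rails this is $P_0\circ\Phi_\sigma$ or $P_0\circ\Psi_\sigma$. On the $j$-th rung it is $P_0\circ\alpha_j=P_0\circ\beta_j$. All these polynomials are homogeneous of degree $4$ in $\lambda,\bar\lambda$. So there is a $D_0$ such that, for every $i$,
\[
\Le R\geq-C|\lambda|^4|F_i|^{l-2}(1+|\zeta|)^{D_0}\|\cdot\|^2.
\]
Since $\min_i|F_i|^{r+3}\leq|F|$, we may replace $|F_i|^{l-2}$ by $|F|^4$.

Put $S=|\lambda|^4|F|^2(1+|\zeta|^2)^D$. Then
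\begin{gather*}
\Le S\geq S\Bigl(\frac{|d\zeta|^2}{(1+|\zeta|^2)^2}+|\partial\log S|^2\Bigr),\\
\partial\log S=2\frac{d\lambda}\lambda+\frac{dF}F+D\,\partial\log(1+|\zeta|^2).
\end{gather*}
Multiply the second formula by $F$ and solve for $F\,d\lambda/\lambda$. This bounds $|F|^2\|\cdot\|^2$ by $C_D(1+|\zeta|)^{2r+10}$ times the bracket in the first formula. Hence
\[
\Le S\geq c_D|\lambda|^4|F|^4(1+|\zeta|)^{2D-2r-10}\|\cdot\|^2.
\]
Now choose $D$ large, and then $A$ large.
\end{proof}

\begin{lemma}\label{L:force}
Let $\widetilde w\leq P_1$ be a finite psh function on $\C\times\C^6$. Then $w(x)=\widetilde w(x,0,0)$ satisfies $w\circ\alpha_j=w\circ\beta_j$ for all $j$.
\end{lemma}

\begin{proof}
Note that $P_1=R$ on $\{F=0\}$. On the $j$-th rung, $P_1(x,j,\tau)=P_0(\alpha_j(x))$. So $\widetilde w(x,j,\cdot)$ is bounded above on $\C$, and is constant. Thus
\begin{equation}\label{E:rung}
\widetilde w(x,j,0)=\widetilde w(x,j,1).
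\end{equation}

Since $\Phi_0=\mathrm{id}$, the map $\Phi_\sigma\in\mathcal T$ is invertible for $\sigma$ outside a finite set, and its inverse is rational in $\sigma$. For fixed $x$, the function $\sigma\mapsto\widetilde w(\Phi_\sigma^{-1}(x),\sigma,0)$ is subharmonic off that finite set, and is at most $P_0(x)$. So it is constant, with value $w(x)$. Therefore
\[
\widetilde w(x,\sigma,0)=w(\Phi_\sigma(x))
\]
for all but finitely many $\sigma$. Both sides are psh in $(x,\sigma)$, so the identity holds for all $\sigma$. The same argument, together with \eqref{E:rung} for $j=0$, gives $\widetilde w(x,\sigma,1)=w(\Psi_\sigma(x))$. Put $\sigma=j$ and use \eqref{E:rung} again.
\end{proof}

\begin{proof}[{\bf Completion of the proof of Main Theorem~\ref{MT:seven}}]
Let $K$ exceed the degree of $P_1$ in $\zeta,\bar\zeta$. For $z=(z_0,z')\in\C\times\C^6$, define
\[
P(z)=P_1(z_0^K,z'/z_0).
\]
Every monomial of $P_1$ contains $\lambda\bar\lambda$. So $P$ is a polynomial divisible by $|z_0|^2$, and it has no pluriharmonic terms. It is psh and homogeneous of degree $4K$.

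Put $\zeta^0=(t^0,0,0)$ and $z^0=(1,\zeta^0)$. Then $P(\lambda z^0)=15|\lambda|^{2K}(\im\lambda^K)^2$. So $z^0\notin E$ and $P(z^0)=0$.

Let $\phi\leq P$ be a homogeneous psh function, $\phi\not\equiv-\infty$. Upper semicontinuity gives $\phi(0)=0$. Moreover $\phi$ is finite everywhere. Otherwise it would be $-\infty$ on a ray, which is not polar in the complex line it spans, and so $\phi(0)=-\infty$. The function
\[
\widetilde w(\lambda,\zeta)=\frac1K\sum_{z_0^K=\lambda}\phi(z_0,z_0\zeta),
\]
with roots counted with multiplicity, is finite and psh. It is at most $P_1$, and is homogeneous of degree $4$ in $\lambda$. Lemmas~\ref{L:force} and~\ref{L:sym} give $\widetilde w(1,\zeta^0)\geq0$. Each summand is at most $P_1(1,\zeta^0)=0$. Hence
\begin{equation}\label{E:touch}
\phi(z^0)=P(z^0)=0.
\end{equation}
Taking $\phi=P-H$ for a bumping $H$ proves (a).

Suppose that $P-\eps|P|$ has a psh minorant other than $-\infty$. Its largest psh minorant $\phi$ is homogeneous, so it satisfies \eqref{E:touch}. Move $z^0$ by $s\in\C$ in the $u_1$-direction. Along this line, $P=2\re s+|s|^2$. The sub-mean value inequality on $|s|=\rho$ gives
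\[
0\leq\rho^2-\eps\bigl(4\rho/\pi-\rho^2\bigr),
\]
which is false for small $\rho$. This settles the case $n=7$.

Now let $n\geq8$ and $d=4K$. Use coordinates $(\xi,Z)$, where $\xi\in\C$ and $Z=(z,z'')\in\C^7\times\C^{n-8}$. Put
\[
P^\sharp(\xi,Z)=P(\xi z)+|Z|^{2d}+|\xi|^2|Z|^{2d-2}.
\]
This psh polynomial is homogeneous of degree $2d$ and has no pluriharmonic terms. The last two summands make it strictly psh off the line $Z=0$.

Suppose that $P^\sharp-\eps|P^\sharp|$ has a psh minorant other than $-\infty$, and let $\phi$ be the largest one. As before, $\phi(0)=0$. On the line $Z=0$ we have $\phi\leq0$, so $\phi=0$ there. For $s>0$, the psh functions $\phi_s(z)=s^{-d}\phi(1,sz,0)$ on $\C^7$ satisfy
\[
\phi_s(0)=0,\qquad\phi_s\leq P-\eps|P|+O(s^{d-2})
\]
locally uniformly. As $s\to0$, a subsequence converges in $L^1_{\mathrm{loc}}$ to a psh minorant of $P-\eps|P|$. This contradicts the case $n=7$.
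\end{proof}

\end{document}
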